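# Complete Devil's Staircase and Long-Range Spiral Order in the Hofstadter-Hubbard Spin Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** At half filling and strong repulsion, ultracold fermions in time-reversal-invariant gauge fields form a magnet with tunable flux $\alpha$ and Rashba-type coupling $\gamma$. Its phase diagram has so far been obtained numerically and contains a few commensurate spirals. We determine the classical ground states at $\alpha=1/4$ for every $\gamma$, without an ansatz for the spin configuration. There are infinitely many phases: the spiral pitch locks at every rational value, and the couplings with irrational pitch have Hausdorff dimension zero. For every flux $\alpha\notin\frac12\mathbb Z$ we also obtain explicit windows of Néel and collinear order. We then prove that each of these commensurate phases has long-range order in the quantum model at sufficiently large spin, in the ground state and at low positive temperature. The proof combines a coherent-state measurement with the Gibbs variational principle and does not use reflection positivity.

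## 1. Introduction and Hofstadter-Hubbard spin model

Laser-induced gauge fields allow the two spin states of an atom in an optical lattice to experience opposite magnetic fluxes [3,4]. With on-site repulsion and spin-flip tunneling, this gives the time-reversal-invariant Hofstadter-Hubbard model. In its Mott regime the gauge fields enter the superexchange as rotations in spin space. These rotations do not commute, and they frustrate the antiferromagnet.

The resulting magnetism was studied by Cocks et al. [2] and Orth et al. [1]. Using dynamical mean-field theory and classical Monte-Carlo simulations, Ref. [1] found Néel order, collinear order and a finite list of coplanar spirals for $\alpha=1/3,1/4,1/5,1/6$. Later work added staggered potentials and spin imbalance [5,6], and related spin models without the flux were explored in Refs. [7,8]. Finite simulations cannot resolve long periods or exclude states outside the simulated cells. To our knowledge, neither the spiral ground states of this model nor its quantum long-range order have been established rigorously.

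Here we address both questions. We take the spin Hamiltonian of Refs. [1,2] with isotropic exchange $J$, and measure energy and temperature in units of $JS^2$. In terms of the staggered spins $\mathbf s_r=(-1)^{x+y}\mathbf S_r/S$ at sites $r=(x,y)$, it reads

$$\mathcal H=-\sum_r\big(\mathbf s_{r+\hat x}\cdot R_\theta\,\mathbf s_r+\mathbf s_{r+\hat y}\cdot Z_{\phi x}\,\mathbf s_r\big),\qquad \theta=4\pi\gamma,\quad\phi=4\pi\alpha. \tag{1}$$

The rotation $R_\theta$ about the $x$ axis increases the angle $\psi$ of $(0,\sin\psi,\cos\psi)$ by $\theta$. The rotation $Z_\chi$ about the $z$ axis multiplies $s^x+is^y$ by $e^{-i\chi}$. The classical model has unit vectors $\mathbf n_r$ in place of $\mathbf s_r$.

One notion connects the classical and quantum results. For a finite set $\mathcal G$ of configurations and a region $A$, let $d_A(n)^2=\min_{g\in\mathcal G}\sum_{r\in A}|\mathbf n_r-\mathbf g_r|^2$. We call $\mathcal G$ a *Peierls set* if, for some $\ell_0\ge2$ and $c_0>0$:

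- **(P1)** Any two elements are related by a horizontal translation that preserves the couplings, by an even number $\le\ell_0$ of sites, followed if necessary by $n\to-n$.
- **(P2)** Distinct elements have $\ell^2$ distance at least 1 on every horizontal segment of $\ell_0-1$ sites.
- **(P3)** If $n$ equals some $g\in\mathcal G$ outside a finite set, then $\mathcal H(n)-\mathcal H(g)\ge c_0\sum_Q d_Q(n)^2$. The sum runs over all windows $Q$ of $\ell_0$ columns and two rows.

The paper is arranged as follows. In Sec. 2 we derive the classical phase diagram at $\alpha=1/4$ and the Néel and collinear windows at general flux, and show that the commensurate ground states form Peierls sets. In Sec. 3 we prove that every Peierls set survives quantum and thermal fluctuations at large $S$. Section 4 concludes. Throughout, $c$ and $C$ denote positive constants independent of the system size.

## 2. Classical phase diagram: exact ground states and devil's staircase

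We begin with classical spins at $\alpha=1/4$.

**Result A.** *There is a continuous nondecreasing function $\omega(\gamma)$, with $\omega(0)=0$ and $\omega(\gamma+\frac18)=\omega(\gamma)+1$, that has the following properties.*

*(i) The lowest energy per site is attained by the $y$-independent spirals $\mathbf n=(0,\sin\psi,\cos\psi)$ whose angle on column $x=2j+1$ is*

$$\psi_j=\pi m_j+\xi_j,\qquad m_j=\lfloor j\omega+\zeta\rfloor,\quad\zeta\in\mathbb R. \tag{2}$$

*On an even column the angle is the mean of the two neighboring angles. The tilts $\xi_j$ are the unique bounded solution of Eq. (9).*

*(ii) Every reduced fraction $p/q$ is the value of $\omega$ on an interval of positive length. In its interior, the $2q$ spirals (2) are the only periodic ground states and form a Peierls set.*

*(iii) The set of $\gamma$ with irrational $\omega(\gamma)$ has Hausdorff dimension zero.*

The values $\omega=0,1,2$ at $\gamma=0,\frac18,\frac14$ give the Néel state, a period-four spiral and the collinear state. For $\omega=p/q$ the spins repeat after $2q$ columns up to the sign $(-1)^p$, and arbitrarily long periods occur.

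Such staircases are familiar from Frenkel-Kontorova chains and long-range lattice gases [9–11]. Shi and Xue [12] recently proved completeness for uniformly hyperbolic twist maps, as a function of a parameter that couples linearly to the winding. Sun and Ye [8] predicted staircases for a flux-free Rashba spin model by mapping a stripe ansatz to a Frenkel-Kontorova chain. For Eq. (1) we must prove the reduction from two dimensions and three spin components to a chain. The parameter $\gamma$ also enters nonlinearly, so we derive the staircase directly.

### 2.1 Reduction to a chain

At $\alpha=1/4$, the matrix $Z_{\phi x}$ is the identity on even columns and $\mathrm{diag}(-1,-1,1)$ on odd ones. Rotating column $x$ by $R_{\pi(x-1)/2}$ therefore preserves all vertical bonds and replaces $\theta$ by $\theta+\pi/2$. It changes $\omega$ to $\omega+1$ in Eq. (2). Hence it suffices to treat $0\le\theta\le\pi/2$.

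Define

$$W(\Delta)=2-2\cos\tfrac\Delta2\quad(|\Delta|\le\tfrac\pi2),\qquad V(\xi)=2\sin^2\xi\quad(|\xi|\le\xi_*=\arcsin\tfrac1{\sqrt6}),$$

and continue both as $C^2$ functions with constant second derivative outside these intervals. Then $\sqrt2/4\le W''\le1/2$ and $8/3\le V''\le4$. Comparing second derivatives up to the first maxima of the trigonometric expressions shows that $W$ and $V$ lie above those expressions everywhere. The chain energy is

$$E(m,\xi)=\sum_j[W(\Delta_j)+V(\xi_j)],\qquad\Delta_j=\pi a_j+\xi_{j+1}-\xi_j-2\theta,\quad a_j=m_{j+1}-m_j. \tag{3}$$

Consider a torus of width $2N$, and measure each bond energy from its minimum $-1$. For adjacent rows $n,n'$, let $F(n,n')$ be the energy of the vertical bonds between them plus half the energy of their horizontal bonds. The total energy is the sum of $F$ over all such pairs. A planar row with angles $\pi m_j+\xi_j$ on odd columns and mean angles on even columns satisfies

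$$F(n,n)\le E(m,\xi). \tag{4}$$

We now prove a converse for arbitrary rows.

At each site form $(\mathbf n+\mathbf n')/2$ and $(\mathbf n-\mathbf n')/2$, whose squared lengths add to 1. Call them $(\mathbf u,\mathbf v)$ on odd columns and $(\mathbf e,\mathbf f)$ on even columns. The vertical bond costs $2|\mathbf f|^2$ on an even column and $2[(u^x)^2+(u^y)^2+(v^z)^2]$ on an odd one. Thus $F=\sum_jB_j$, where the cell between odd sites $j$ and $j+1$ contributes

$$B_j=2-\mathbf e\cdot\mathbf h-\mathbf f\cdot\mathbf h'+2|\mathbf f|^2+{\sum}'\big[(u^x)^2+(u^y)^2+(v^z)^2\big]. \tag{5}$$

Here $\sum'$ runs over the two odd sites, and

$$\mathbf h=R_\theta\mathbf u_j+R_{-\theta}\mathbf u_{j+1},\qquad\mathbf h'=R_\theta\mathbf v_j+R_{-\theta}\mathbf v_{j+1}.$$

*A single odd site.* Write $y=u^y$, $z=u^z$, $\mathbf u^\parallel=(0,y,z)$ and $\nu=1-y^2-z^2=(u^x)^2+|\mathbf v|^2$. We choose a planar unit vector $\tilde{\mathbf u}=\pm(0,\sin\xi,\cos\xi)$ with $|\xi|\le\xi_*$ such that

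$$\big(\tfrac16+\tfrac1{500}\big)\nu+y^2-\frac d{\sqrt2}\ \ge\ \sin^2\xi+c\big(|\mathbf u-\tilde{\mathbf u}|^2+|\mathbf v|^2\big), \tag{6}$$

where $d$ is the distance of $\mathbf u^\parallel$ from the line through $\tilde{\mathbf u}$. By reflection we may assume $y,z\ge0$.

If $5y^2<z^2$, take $\tilde{\mathbf u}$ along $\mathbf u^\parallel$. Then $d=0$, $\sin^2\xi<1/6$ and $y^2=(1-\nu)\sin^2\xi$, so $\nu/6+y^2\ge\sin^2\xi$. Since $|\mathbf u-\tilde{\mathbf u}|^2+|\mathbf v|^2=2-2\sqrt{1-\nu}\le2\nu$, Eq. (6) holds.

Otherwise $z^2\le5/6$, and we take $\sin\xi=5\sqrt2\,z/17$. Then $\sin^2\xi<1/6$ and $d=y\cos\xi-z\sin\xi\ge0$. Minimizing over $y$ gives

$$\frac\nu6+y^2-\frac d{\sqrt2}-\sin^2\xi\ \ge\ \frac1{60}-\frac{z^2}6+\frac{z\sin\xi}{\sqrt2}-\frac{17}{20}\sin^2\xi=\frac1{60}-\frac{z^2}{51}\ \ge\ \frac1{3060}.$$

The last bracket in Eq. (6) is at most 4, so Eq. (6) holds again.

*A cell.* Since $|\xi_{j+1}-\xi_j|<\pi/2$, we can choose $a_j\in\{0,1\}$ with $|\Delta_j|\le\pi/2$. Put

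$$\kappa=\mathbf u^\parallel_{j+1}\cdot R_{2\theta}\mathbf u_j^\parallel,\qquad\tilde\kappa=\tilde{\mathbf u}_{j+1}\cdot R_{2\theta}\tilde{\mathbf u}_j,\qquad\mu=2\cos\tfrac{\Delta_j}2\in[\sqrt2,2].$$

Then $|\tilde\kappa|=\cos\Delta_j$ and $\mu^2=2+2|\tilde\kappa|$. We use $\mu$ as a local Lagrange multiplier, in the spirit of Lyons and Kaplan [13]. Since $|\mathbf e|^2+|\mathbf f|^2=1$,

$$-\mathbf e\cdot\mathbf h-\mathbf f\cdot\mathbf h'+2|\mathbf f|^2=-\mu+\frac{\mu^2-|\mathbf h|^2}{2\mu}-\frac{|\mathbf h'|^2}{2(\mu+4)}+\frac\mu2\Big|\mathbf e-\frac{\mathbf h}\mu\Big|^2+\frac{\mu+4}2\Big|\mathbf f-\frac{\mathbf h'}{\mu+4}\Big|^2 .$$

Decomposing each $\mathbf u^\parallel$ along and across $\tilde{\mathbf u}$ gives $|\kappa|\le(1-\frac12\sum'\nu)|\tilde\kappa|+\sum'd$. Moreover,

$$|\mathbf h|^2\le2-{\sum}'\nu+2{\sum}'(u^x)^2+2\kappa,\qquad|\mathbf h'|^2\le2{\sum}'\nu .$$

Insert these bounds into Eq. (5). The coefficient of $(u^x)^2$ is $1-1/\mu>0$, and we drop that term as well as $(v^z)^2$. This leaves

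$$B_j\ge2-\mu+{\sum}'\Big[\Big(\frac\mu4-\frac1{\mu+4}\Big)\nu+y^2-\frac d\mu\Big]+\frac{|\kappa|-\kappa}\mu+\text{the two squares}. \tag{7}$$

For $\mu\ge\sqrt2$ the coefficient of $\nu$ is at least $\frac{\sqrt2}4-\frac1{4+\sqrt2}>\frac16+\frac1{500}$, so Eq. (6) applies. As $2-\mu=W(\Delta_j)$, summing over cells gives

$$F(n,n')\ge E(m,\xi)+c\sum_j\sigma_j, \tag{8}$$

$$\sigma_j={\sum}'\big(|\mathbf u-\tilde{\mathbf u}|^2+|\mathbf v|^2\big)+|\mathbf e-\mathbf h/\mu|^2+|\mathbf f|^2+|\kappa|-\kappa\ \ge0 .$$

By Eqs. (4) and (8), the two-dimensional model and the chain with $a_j\in\{0,1\}$ have the same ground-state energy per cell.

### 2.2 Ground states of the chain

For any real sequence $m$ with bounded increments, $E$ is stationary in $\xi$ when

$$V'(\xi_j)=\tau_j-\tau_{j-1},\qquad\tau_j=W'(\Delta_j). \tag{9}$$

The map $\xi\mapsto\xi-\frac15\partial E/\partial\xi$ is a contraction in the supremum norm. So Eq. (9) has a unique bounded solution $\xi[m]$, which is differentiable in the increments. Let $G$ be the inverse Hessian,

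$$(G^{-1}\eta)_i=V_i''\eta_i+W_i''(\eta_i-\eta_{i+1})+W_{i-1}''(\eta_i-\eta_{i-1}).$$

The diagonal entries of $G^{-1}$ lie in $[8/3,5]$. After division by the diagonal, the moduli of the two off-diagonal entries in a row are each at least $1/15$ and sum to at most $b=3/11$. The Neumann series has nonnegative terms and gives

$$\tfrac15\,15^{-|i-j|}\le G_{ij}\le b^{|i-j|},\qquad\frac{\partial\psi_i}{\partial m_j}=\pi G_{ij}V_j'', \tag{10}$$

where $\psi=\pi m+\xi[m]$. The same holds on a ring, with the ring distance. In particular the solution is *local*: changing $a\in\{0,1\}^{\mathbb Z}$ outside $[-n,n]$ changes $\xi_0$ and $\xi_1$ by at most $Cb^n$.

For the sequences $m_j=\lfloor j\omega+\zeta\rfloor$ with $0\le\omega\le1$, define the mean energy

$$\beta(\theta,\omega)=\int_0^1[W(\Delta_0)+V(\xi_0)]\,d\zeta .$$

By locality, the integrand is a sum of functions $f_n(a_{-n},\dots,a_n)$ with $|f_n|\le Cb^n$. As $\zeta$ varies, the arguments of $f_n$ change only at the points $-j\omega\bmod1$, $-n\le j\le n+1$. Two such points meet only when $\omega$ is a fraction with denominator at most $2n+1$. Between these fractions the average of $f_n$ is affine in $\omega$, with slope at most $C(n+1)^2b^n$ in modulus. Thus $\beta$ is jointly continuous and Lipschitz in $\omega$. By equidistribution, it is the energy per cell for every $\zeta$.

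Now take a ring with $m_{j+N}=m_j+M$, and let $\mathcal E(m)=E(m,\xi[m])$. Equation (10) gives, for $i\ne j$,

$$\frac{\partial^2\mathcal E}{\partial m_i\partial m_j}=-\pi^2V_i''G_{ij}V_j''\le-15^{-|i-j|}. \tag{11}$$

This strict inequality leaves room to subtract a penalty for defects. Fix $p/q\in[0,1]$ and $N>2q$. Let $P_k(t)$ be the distance of $t$ from the interval $[\lfloor kp/q\rfloor,\lceil kp/q\rceil]$, and put

$$\Phi(m)=\sum_j\sum_{k=1}^qP_k(m_{j+k}-m_j),\qquad\bar P(\omega)=\sum_{k=1}^qP_k(k\omega).$$

The function $\bar P$ is convex, and $q|\omega-p/q|\le\bar P(\omega)\le q^2|\omega-p/q|$. Each $P_k$ is affine between integers, so the sequences (2) have $\Phi=N\bar P(\omega)$. We claim that, for integer $m$ with $a_j\in\{0,1\}$ and $0\le\varepsilon\le15^{-q}/3$,

$$\mathcal E(m)-\varepsilon\Phi(m)\ge N\big[\beta(\theta,M/N)-\varepsilon\bar P(M/N)\big]. \tag{12}$$

We use the no-crossing argument of Aubry and Le Daeron [9]. Second differences of $P_k$ are at most 2. By Eq. (11), all mixed second differences of $\mathcal E-\varepsilon\Phi$ are therefore negative. If two minimizers were not pointwise ordered, their pointwise maximum and minimum would be admissible and would have a strictly lower total value, which is impossible.

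A minimizer is thus ordered with respect to all its translates $m_{j+k}+l$. Since $m_{j+k}-m_j$ has mean $k\omega$, with $\omega=M/N$, this forces $|m_{j+k}-m_j-k\omega|<1$ for all $j,k$. With $\zeta=\max_j(m_j-j\omega)$ we obtain $m_j=\lfloor j\omega+\zeta\rfloor$, which proves Eq. (12).

Joining long pieces of two sequences (2) costs $O(1)$ by locality. Equation (12) then shows that $\beta-\varepsilon\bar P$ is convex in $\omega$. Hence $\beta$ is convex, and its one-sided $\omega$-derivatives obey

$$\beta'_+(\theta,p/q)-\beta'_-(\theta,p/q)\ge\tfrac23\,q\,15^{-q}\qquad(0<p/q<1). \tag{13}$$

These corners are dense, so $\beta$ is strictly convex. It has a unique minimizer $\omega(\theta)$, which is continuous in $\theta$. Equations (4), (8) and (12) prove part (i) of Result A. The ground-state energy per site of Eq. (1) is $-2+\frac12\min_\omega\beta$.

### 2.3 Locking and completeness of the staircase

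Let us now vary $\theta$. Stationarity gives $\partial_\theta\beta=-2\bar\tau$, where $\bar\tau=\int_0^1\tau_0\,d\zeta$. This is immediate for rational $\omega$ and extends by continuity. Summing the equation for $G$ over a half-line and using Eq. (10), we find

$$\frac{\partial\tau_0}{\partial m_j}=\pi V_j''\sum_{i\le0}V_i''G_{ij}\quad(j\ge1),\qquad\frac{\partial\tau_0}{\partial m_j}=-\pi V_j''\sum_{i\ge1}V_i''G_{ij}\quad(j\le0).$$

When $\omega$ increases to $\omega'$ at fixed $\zeta$, the height $m_j$ can only rise for $j\ge1$ and only fall for $j\le0$. Its mean change is $j(\omega'-\omega)$. Interpolating linearly between the two sequences, every site therefore contributes nonnegatively to the change of $\tau_0$. The site $j=1$ gives a lower bound, and the exponential decay of $G$ gives convergence and an upper bound:

$$c(\omega'-\omega)\le\bar\tau(\omega')-\bar\tau(\omega)\le C(\omega'-\omega).$$

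Integrating over $\theta$, we obtain for $\theta<\theta'$

$$c(\theta'-\theta)\le\beta'_\pm(\theta,\omega)-\beta'_\pm(\theta',\omega)\le C(\theta'-\theta). \tag{14}$$

In particular, $\omega(\theta)$ is nondecreasing.

At $\theta=0$ we have $\beta(0,0)=0$. Every bond with $a_j=1$ has $W(\Delta_j)+\frac12V(\xi_j)+\frac12V(\xi_{j+1})\ge c$, so $\beta'_+(0,0)>0$. The substitution $a\to1-a$, $\xi\to-\xi$ gives $\beta(\frac\pi2-\theta,1-\omega)=\beta(\theta,\omega)$. Hence $\omega$ rises from 0 to 1, with plateaus at both ends.

For $0<p/q<1$, the slopes $\beta'_\pm(\theta,p/q)$ are continuous and strictly decreasing in $\theta$, and each changes sign. The plateau $\omega=p/q$ is the interval between their zeros. By Eqs. (13) and (14), its length is at least $cq\,15^{-q}$.

To prove completeness, let $I$ be an open interval between consecutive fractions with denominators at most $2n+1$. The decomposition into the $f_n$ shows that the slope of $\beta$ varies by at most $Cn^2b^n$ on $I$. Suppose $\theta<\theta'$ have minimizers $\omega,\omega'\in I$. Then

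$$0\le\beta'_+(\theta',\omega')\le\beta'_-(\theta,\omega)+Cn^2b^n-c(\theta'-\theta)\le Cn^2b^n-c(\theta'-\theta).$$

For every $n$, the parameters with irrational $\omega$ are thus covered by $O(n^2)$ intervals of length $O(n^2b^n)$. This proves part (iii).

As an example, the symmetry above gives $\omega=1/2$ at $\gamma=1/16$. The tilts alternate in sign, and Eq. (9) becomes $\sin2\xi=\sin(\pi/4-\xi)$, so $\xi=\pi/12$. The ground state has period eight. Its angles are $15^\circ,90^\circ,165^\circ,180^\circ$, followed by the reversed vectors, and its energy per site is $-(2+3\sqrt3)/4$.

### 2.4 Energy cost of defects

It remains to prove the second statement of part (ii). Let $\theta$ lie in the interior of the plateau $p/q$, including $\theta=0$ or $\pi/2$ for the end plateaus. Constants may now depend on $q$ and $\theta$, and we take $N$ to be a large multiple of $2q$.

We have $\beta(\theta,\omega)\ge\beta(\theta,p/q)+c|\omega-p/q|$. For small $\varepsilon$, Eq. (12) gives $\mathcal E\ge N\beta(\theta,p/q)+\varepsilon\Phi$. Combining this with Eq. (8) and $V''\ge8/3$ yields

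$$F(n,n')-N\beta(\theta,p/q)\ge c\Big[\sum_j\sigma_j+\|\xi-\xi[m]\|^2+\Phi(m)\Big]. \tag{15}$$

Let $\mathcal G$ consist of the spirals (2) with $\zeta=0,\frac1q,\dots,2-\frac1q$. By Eq. (4), the left side of Eq. (15) vanishes on them. The pair $(m,\xi)$ assigned to them in Sec. 2.1 is therefore a minimizer of the chain. Consequently the minimizers satisfy $|\xi_j|\le\xi_*$ and $|\Delta_j|\le\pi/2$.

In fact $|\Delta_j|<\pi/2$. In case of equality, replacing $a_j$ by $1-a_j$ would reverse $\Delta_j$ at no cost and produce a minimizer with $M/N\ne p/q$.

Take $\ell_0=2q+1$. A translation by two columns shifts $\zeta$ by $p/q$, and $n\to-n$ shifts it by 1, so (P1) holds. Two distinct elements have heights differing by exactly 1 somewhere in any $q$ consecutive odd columns. There $n^z$ has opposite signs and modulus at least $\sqrt{5/6}$, which gives (P2).

For (P3), call $j$ a *defect* if some $P_k(m_{j+k}-m_j)$ is nonzero. There are at most $\Phi$ defects. The windows within $3q$ cells of a defect thus contribute at most $C\Phi$ to $\sum_Qd_Q^2$.

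Around any other window $Q$, the word $a$ is $q$-periodic, and its periodic extension has $\Phi=0$. As in Sec. 2.2, that extension belongs to a sequence $m^*$ of the form (2). It agrees with $a$ up to the nearest defects. By locality, $|\xi_j[m]-\xi_j[m^*]|\le Cb^{D}$ near $Q$, where $D$ is the distance to the nearest defect. Put

$$\eta_Q=\sum_{j\text{ near }Q}\big(\sigma_j+|\xi_j-\xi_j[m^*]|^2\big),$$

summing over the cells that meet $Q$ and their neighbors. Then $\sum_Q\eta_Q$ is at most a constant times the bracket in Eq. (15).

We show $d_Q^2\le C\eta_Q$, for which we may assume that $\eta_Q$ is small. Then $\cos\Delta_j$ is bounded away from zero. The overlap $\tilde\kappa$ equals $(-1)^{a_j}\cos\Delta_j$ times the product of the signs in $\tilde{\mathbf u}_j$ and $\tilde{\mathbf u}_{j+1}$, and $\kappa$ is close to $\tilde\kappa$. Since $|\kappa|-\kappa$ is small, $\tilde\kappa$ must be positive. The signs therefore follow $(-1)^{m_j}$ up to one overall sign.

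The odd spins of both rows are thus within $C\sqrt{\eta_Q}$ of a single $g\in\mathcal G$. So are the even spins, because $\mathbf f$ and $\mathbf e-\mathbf h/\mu$ are of this order. We conclude that

$$F(n,n')-N\beta(\theta,p/q)\ge c\sum_Qd_Q^2 .$$

Summing over pairs of rows shows that $\mathcal G$ contains all periodic ground states. Placing a finite perturbation on a large torus gives (P3) and completes Result A. The constants are uniform on compact subintervals of the interior of each plateau.

### 2.5 Néel and collinear order at general flux

For other fluxes we can identify the two outer phases. Let $\lambda_\pm$ be the bottom of the spectrum of the quadratic form

$$\tfrac12\sum_r\Big(|w_{r+\hat x}-w_r|^2+|w_{r+\hat y}-e^{-i(\pm1)^x\phi x}w_r|^2\Big).$$

**Result B.** *For every $\alpha\notin\frac12\mathbb Z$, both $\lambda_\pm$ are positive. If $\pm\cos\theta>0$ and $\tan^2\theta<\lambda_\pm/2$, then $\mathbf n_r=(\pm1)^x\hat z$ and its negative form a Peierls set. The upper sign gives Néel order and the lower sign collinear order.*

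A plaquette with flux $\varphi\in[-\pi,\pi]$ has lowest eigenvalue $1-\cos(\varphi/4)$. For the upper sign, every plaquette carries flux $\phi\notin2\pi\mathbb Z$. For the lower sign, the plaquettes on the two sides of column $x$ carry $\phi(2x\pm1)$, up to sign. One of these stays away from $2\pi\mathbb Z$ uniformly in $x$, unless $2\phi\in2\pi\mathbb Z$, in which case both equal $\pi$ modulo $2\pi$. Summing over plaquettes gives $\lambda_\pm>0$.

Consider the upper sign and a finite perturbation of $\hat z$, and set $w=n^x+in^y$. A horizontal bond has excess energy

$$\tfrac12\cos\theta\,|\mathbf n'-\mathbf n|^2-(1-\cos\theta)n^xn'^x-\sin\theta\,(n^zn'^y-n^yn'^z).$$

The last bracket equals $-(n^y+n'^y)(n'^z-n^z)$ plus a telescoping term. Multiplying the nonnegative vertical excess energies by $\cos\theta\le1$, we obtain

$$\mathcal H(n)-\mathcal H(\hat z)\ge\cos\theta\big(\lambda_+\|w\|^2+\tfrac12\|\nabla n^z\|^2\big)-(1-\cos\theta)\|n^x\|^2-2|\sin\theta|\,\|n^y\|\,\|\nabla n^z\|.$$

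For $\tan^2\theta<\lambda_+/2$ this is at least $c(\|w\|^2+\|\nabla n^z\|^2)$, where we use $1-\cos\theta\le\sin^2\theta/\cos\theta$. Since $\min_\pm|\mathbf n\mp\hat z|^2\le2|w|^2$, it controls $\sum_Qd_Q^2$ with $\ell_0=2$. Conditions (P1) and (P2) are immediate. Rotating the odd columns by $R_\pi$ replaces $\theta$ by $\theta-\pi$ and $\phi x$ by $(-1)^x\phi x$, which settles the lower sign.

For $\alpha=1/6$ and $1/3$, the Harper operator at flux $1/3$ has norm $1+\sqrt3$, so $\lambda_+=(3-\sqrt3)/2$. This proves Néel order for $|\gamma|\le0.04$, compared with the numerical range $\gamma\le0.05$ of Ref. [1].

## 3. Fluctuation effects: long-range order at large spin

We now return to quantum spins. The semiclassical theorem of Biskup, Chayes and Starr [15], like the earlier work [14], requires reflection positivity, which is not known for Eq. (1). It also requires $T\gg S^{-1/2}$, which excludes ground states. Kennedy's expansion [16] treats the anisotropic ferromagnet, while Refs. [17,18] perturb classical models with discrete spins. A further difficulty here is that the symmetry $n\to-n$ is time reversal, which is antiunitary and cannot act on part of an entangled state. We circumvent this by measuring a domain wall and then treating its inside and outside separately.

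Let $\Lambda$ be a square of side $L\ell$. We impose the boundary condition $g\in\mathcal G$ by replacing $\mathbf s_r$ with $\mathbf g_r$ outside $\Lambda$. Let $\rho$ be the Gibbs state at temperature $T$, or any ground state if $T=0$.

**Result C.** *Let $\mathcal G$ be a Peierls set and $0<\eta<1$. There are $\ell$, $S_0$ and $T_0>0$, depending only on $\eta$, $\ell_0$ and $c_0$, such that for all $S\ge S_0$, $0\le T\le T_0$, $g\in\mathcal G$ and $L$,*

$$\frac1{|\Lambda|}\sum_{r\in\Lambda}\langle\mathbf s_r\rangle\cdot\mathbf g_r\ge1-\eta. \tag{16}$$

For small $\eta$, (P2) shows that the different boundary conditions give macroscopically distinct states. The proof applies to any nearest-neighbor Hamiltonian $\sum\mathbf s_r\cdot M_{rr'}\mathbf s_{r'}$ with real matrices $\|M_{rr'}\|\le1$.

### 3.1 Measuring a domain wall

Let $|\mathbf n\rangle$ be the coherent state with $\langle\mathbf s\rangle=\mathbf n$. The operators $\Pi(d\mathbf n)=(2S+1)|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n/4\pi$ satisfy [19]

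$$\int\Pi(d\mathbf n)=1,\qquad\mathbf s=\Big(1+\frac1S\Big)\int\mathbf n\,\Pi(d\mathbf n). \tag{17}$$

Measuring $\Pi$ at every site of $\Lambda$ gives a random configuration $n$, which we extend by $g$ outside $\Lambda$. We write $\mathbb E$ for its expectation.

Choose $\ell$ with $\ell-\ell_0\ge576/c_0$, and put $\delta=\min(\frac14,\sqrt\eta)$. Tile the plane with blocks of side $\ell$, so that $\Lambda$ consists of $L^2$ blocks. Let $B^*$ be the union of a block $B$ and its eight neighbors. Call $B$ *good* if $d_{B^*}(n)\le\delta$, and *bad* otherwise. By (P2), a good block has a unique label in $\mathcal G$, and touching good blocks have the same label. Blocks that do not touch $\Lambda$ are good with label $g$.

Fix a block $B_0$, and let $\mathcal C$ be the cluster of bad blocks containing it, where blocks are connected through edges or corners. If $B_0$ is good, $\mathcal C$ is empty. We can find $\mathcal C$ without measuring all spins. First measure $B_0^*$. Whenever a block turns out to be bad, measure $B^*$ for each of its neighbors $B$. The measured set $X\subset\Lambda$ satisfies

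$$|X|\le25\ell^2(|\mathcal C|+1). \tag{18}$$

Let $\rho_X$ be the state of the unmeasured spins, conditioned on the outcomes. Measurements at different sites commute, so $\rho_X$ generates the conditional law of the remaining $\mathbf n_r$. Define $\tilde n$ to be $(1+1/S)n$ on $\Lambda\setminus X$ and $n$ elsewhere. Equation (17) gives

$$\big|\mathrm{Tr}\,\rho\mathcal H-\mathbb E\,\mathcal H(\tilde n)\big|\le\frac CS\,\mathbb E|X|. \tag{19}$$

A measurement cannot increase the relative entropy with respect to the maximally mixed state [20]. Measuring one spin therefore lowers the mean von Neumann entropy $\mathcal S$ by at most $\ln(2S+1)$. Applying this at each step gives

$$\mathcal S(\rho)\le\mathbb E\,\mathcal S(\rho_X)+\mathbb E|X|\,\ln(2S+1). \tag{20}$$

### 3.2 Energy gained by removing the wall

Suppose $\mathcal C$ is nonempty, and regard its blocks as closed squares. Let $O_0$ be the unbounded component of the complement, and $O_1,O_2,\dots$ the bounded ones. Each component of the complement of a connected compact plane set has connected boundary [22]. The good blocks in $O_i$ that touch $\mathcal C$ therefore share one label $g^i$.

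Let $\Gamma$ be the set of sites within supremum distance $k$ of the sites of $\mathcal C$, where $\ell+\ell_0\le k<2\ell$. Let $D_i$ be the set of sites of $O_i$ outside $\Gamma$. Three geometric facts will be needed.

- Different $D_i$ are more than $2k$ apart, so they remain nonadjacent after shifts by at most $\ell_0$.
- For $i\ge1$, such shifts keep $D_i$ inside $\Lambda$. Indeed, $O_i$ lies in $\Lambda$ enlarged by one layer of blocks, and it contains the square of radius $k$ around each site of $D_i$.
- If $\Gamma$ extends outside $\Lambda$, then $g^0=g$. If it extends to the right, say, take the right neighbor $B$ of a rightmost block of $\mathcal C$. It is good, it lies in $O_0$, and $B^*$ contains a block outside $\Lambda$, where $n=g$.

We define a repaired configuration $\hat n$. Keep $\tilde n$ on $D_0$. For $i\ge1$, move $\tilde n|_{D_i}$ by the symmetry (P1) that takes $g^i$ to $g^0$, as in Dobrushin's shift of contour interiors [21]. Put $g^0$ on all other sites. By the facts above, $\hat n$ obeys the boundary condition.

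Let $n^\Gamma$ equal $n$ on $\Gamma$ and $g^i$ on $D_i$. Then

$$\mathcal H(\tilde n)-\mathcal H(\hat n)=\mathcal H(n^\Gamma)-\mathcal H(g^0)+\sum_{\rm cut}(\mathbf n_r-\mathbf g^i_r)\cdot M_{rr'}(\mathbf n_{r'}-\mathbf g^i_{r'}), \tag{21}$$

where the last sum runs over bonds joining $\Gamma$ to some $D_i$. To verify this, sum bonds over a large square and write $\tilde n=n^\Gamma+\sum_iw_i$, with $w_i=\tilde n-g^i$ on $D_i$ and zero elsewhere. By bilinearity, $\mathcal H(\tilde n)-\mathcal H(n^\Gamma)$ is the cut term plus $\sum_i[\mathcal H(g^i+w_i)-\mathcal H(g^i)]$. By symmetry, the latter sum equals $\mathcal H(\hat n)-\mathcal H(g^0)$.

For $B\in\mathcal C$ we have $B^*\subset\Gamma$ and $\sum_{Q\subset B^*}d_Q^2\ge\delta^2$. Indeed, if all these windows have the same nearest element of $\mathcal G$, the sum is at least $d_{B^*}^2>\delta^2$. Otherwise two windows related by a unit shift have different nearest elements, and (P2) gives $d_Q^2+d_{Q'}^2\ge\frac12$. Each window lies in at most nine sets $B^*$, so (P3) yields

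$$\mathcal H(n^\Gamma)-\mathcal H(g^0)\ge c_0\delta^2|\mathcal C|/9 .$$

We make the cut term small by averaging over its position, following De Giorgi's slicing idea. Every site of $O_i$ at a distance in $(\ell,2\ell]$ from $\mathcal C$ belongs to $B^*$ for a good block $B$ in $O_i$ that touches $\mathcal C$. There are at most $8|\mathcal C|$ such blocks in total. The sum of $|\mathbf n_r-\mathbf g_r^i|^2$ over all these sites is thus at most $8\delta^2|\mathcal C|$.

The modulus of the cut term is at most twice the contribution of the layers at distances $k$ and $k+1$. For one of the $\ell-\ell_0$ allowed values of $k$, it is therefore at most $32\delta^2|\mathcal C|/(\ell-\ell_0)$. This choice depends only on measured spins, and it gives

$$\mathcal H(\tilde n)-\mathcal H(\hat n)\ge c_0\delta^2|\mathcal C|/18. \tag{22}$$

If $\mathcal C$ is empty, we set $\hat n=\tilde n$ and let $D_0$ be the whole lattice.

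### 3.3 Free-energy balance and order parameter

For each set of outcomes we now build a quantum state $\hat\rho$ on $\Lambda$ that represents $\hat n$. Replace $\rho_X$ by the tensor product of its marginals on the unmeasured sites of the different $D_i$. For $i\ge1$, apply the translation, and if required time reversal, to the corresponding factor. Time reversal maps a density matrix to a density matrix of equal entropy, so this operation is legitimate.

Exactly $|X|$ sites of $\Lambda$ remain, and on them $\hat n$ is a known unit vector. Give each of them the uniform mixture of coherent states over the cap $|\mathbf n-\hat{\mathbf n}_r|\le\epsilon$. By Eq. (17), this mixture has operator norm at most $4/[(2S+1)\epsilon^2]$. Its entropy is therefore at least $\ln[(2S+1)\epsilon^2/4]$. Subadditivity and Eq. (20) give

$$\mathbb E\,\mathcal S(\hat\rho)\ge\mathcal S(\rho)-\mathbb E|X|\ln(4/\epsilon^2).$$

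No bond joins two different moved regions, so discarding their correlations does not affect the energy. Up to an error $C\epsilon|X|$ from the caps, $\mathrm{Tr}\,\hat\rho\mathcal H$ is the conditional expectation of $\mathcal H(\hat n)$.

The state $\rho$ minimizes $\mathrm{Tr}\,\rho\mathcal H-T\mathcal S(\rho)$, also at $T=0$. Comparing it with $\hat\rho$, averaging, and using Eqs. (18), (19) and (22), we find

$$\frac{c_0\delta^2}{18}\,\mathbb E|\mathcal C|\le25\ell^2\Big[C\Big(\epsilon+\frac1S\Big)+T\ln\frac4{\epsilon^2}\Big]\big(\mathbb E|\mathcal C|+1\big). \tag{23}$$

Choose first $\epsilon$ small, and then $S_0$ large and $T_0$ small. Equation (23) then gives $\mathbb E|\mathcal C|\le\eta/36$ for every starting block $B_0$ and every $L$.

In two dimensions this bound on the mean is sufficient. A cluster $\mathcal C$ covers or encloses at most $|\mathcal C|^2$ blocks. The expected number of blocks covered or enclosed by some cluster is therefore at most

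$$\mathbb E\sum_{\mathcal C}|\mathcal C|^2=\sum_{B_0}\mathbb E|\mathcal C(B_0)|\le(L+2)^2\frac\eta{36}\le\frac{\eta L^2}4 .$$

Finitely many disjoint compact plane sets separate a point from infinity only if one of them does [22]. Every other block is thus connected to infinity through good blocks and has label $g$. It follows that

$$\frac1{|\Lambda|}\sum_{r\in\Lambda}\mathbb E|\mathbf n_r-\mathbf g_r|^2\le\delta^2+\eta\le2\eta .$$

Since $\langle\mathbf s_r\rangle=(1+1/S)\,\mathbb E\,\mathbf n_r$ and $\mathbf n\cdot\mathbf g=1-\frac12|\mathbf n-\mathbf g|^2$, this proves Eq. (16).

## 4. Conclusions

We have determined the classical phase diagram of the Hofstadter-Hubbard spin model at $\alpha=1/4$ for all Rashba couplings. The result confirms two numerical observations of Ref. [1]: the order is antiferromagnetic along $y$, and the spins lie in one plane. It also shows that no finite list of spirals is complete. The pitch follows a complete devil's staircase, with a plateau at every rational value.

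Each plateau supports long-range order in the quantum model at large spin and low temperature. For any prescribed number of phases, the model at sufficiently large finite $S$ therefore has at least that many, each on an interval of $\gamma$. Néel and collinear order hold in the same sense for every flux $\alpha\notin\frac12\mathbb Z$, including irrational values, within the windows of Result B.

The threshold $S_0$ depends on the phase, and our estimates do not reach $S=1/2$ or the itinerant model at finite repulsion. These cases remain open, as does the spiral regime at other fluxes such as $\alpha=1/6$.
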